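\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[top=3cm,bottom=3cm,left=3.5cm,right=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\IMM}{\mathrm{IMM}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\re}{Re}

\title[The exact exponent for shifted partials without padding]{The exact exponent for shifted partial derivatives of the permanent versus iterated matrix multiplication}
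\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gesmundo and Landsberg proved that shifted partial derivatives cannot separate the $m\times m$ permanent from the trace of a product of $m$ matrices of size $n\times n$ when $n>m^5$. We show that the correct exponent is $3/2$. The method fails for every $n\geq 100m^{3/2}$, and it succeeds for every $n\leq m^{3/2-o(1)}$. The second statement rests on an approximation result: the sum of the $a$-th powers of $a^{1-o(1)}$ variables is super-polynomially close to a product of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\bbC[x_1,\dots,x_M]$, and write $S_D=S^D\bbC^M$ for its component of degree $D$. For $p\in S_m$, the \emph{$s$-th Jacobian ideal} $\calJ_s(p)\subseteq S$ is generated by the partial derivatives of $p$ of order $s$. Its graded pieces
\[
\langle\partial^{=s}p\rangle_{=\tau}:=\calJ_s(p)_{m-s+\tau}
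\]
are the \emph{spaces of shifted partial derivatives} of $p$. A \emph{specialization} of $p$ is obtained by substituting linear forms for the variables, and a \emph{degeneration} is a limit of specializations. The dimension of $\langle\partial^{=s}p\rangle_{=\tau}$ cannot increase under degeneration. Comparing these dimensions for two polynomials is the \emph{method of shifted partial derivatives} of Kayal \cite{Kay}. Gupta, Kamath, Kayal and Saptharishi \cite{GKKS} used it to prove strong lower bounds for depth four circuits, which raised the question of what it can prove in stronger models.

Efremenko, Landsberg, Schenck and Weyman \cite{ELSW} showed that, for large $m$, the method does not separate the padded permanent $z^{n-m}\perm_m$ from the $n\times n$ determinant once $n>2m^2+2m$. Padding can be avoided by replacing the determinant with the iterated matrix multiplication polynomial
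\[
\IMM^m_n=\trace(X_1\cdots X_m)\in S^m\bbC^{mn^2},
\]
where the $X_i$ are $n\times n$ matrices of indeterminates. Up to polynomial factors, this defines the same complexity measure \cite{Nis}.

\begin{definition}
Regard $\perm_m$ and $\IMM^m_n$ as polynomials in $M=\max\{m^2,mn^2\}$ variables. We say that \emph{shifted partials separate $\perm_m$ from $\IMM^m_n$} if for some $s,\tau\geq0$
\[
\dim\langle\partial^{=s}\perm_m\rangle_{=\tau}>\dim\langle\partial^{=s}\IMM^m_n\rangle_{=\tau}.
\]
\end{definition}

The dimensions do not depend on the linear inclusions of the two spaces of variables into $\bbC^M$. Answering a question of Mulmuley, Gesmundo and Landsberg \cite{GL} proved that there is no separation when $n>m^5$. We know of no later improvement. We lower the exponent to $3/2$ and prove that it cannot be lowered further. Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:barrier}
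Let $m\geq1$ and $n\geq100m^{3/2}$. Then for all $s,\tau\geq0$,
\[
\dim\langle\partial^{=s}\perm_m\rangle_{=\tau}\leq\dim\langle\partial^{=s}\IMM^m_n\rangle_{=\tau}.
\]
\end{theorem}

\begin{theorem}\label{thm:separation}
There is a constant $C$ such that, for all sufficiently large $m$ and all
\[
n\leq m^{3/2}\exp\bigl(-C\sqrt{\log m\log\log m}\,\bigr),
\]
shifted partials separate $\perm_m$ from $\IMM^m_n$. One may take $s=\lceil\sqrt{\log m}\,\rceil$.
\end{theorem}

Informally, the exponent arises as follows. The decisive shifts are those at which the Jacobian ideal of the permanent starts to fill $S_D$. There the proportion of $S_D$ that it misses is $\exp(-m^{1+o(1)})$, while the proportion missed by the Jacobian ideal of $\IMM^m_n$ is $\exp(-n^2m^{-2+o(1)})$. The two agree when $n^2$ is about $m^3$.

\subsection*{Additional results}
For a form $f=\sum f_\alpha z^\alpha$, let $\|f\|^2=\sum\alpha!\,|f_\alpha|^2$. This is the Bombieri norm, scaled so that $\|z_1^a\|=\sqrt{a!}$. The power sum $z_1^a+\cdots+z_q^a$ splits into linear factors when $q=2$ and is irreducible when $q\geq3$. To prove Theorem \ref{thm:separation}, we show that it still splits approximately when $q$ is almost as large as $a$.

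\begin{theorem}\label{thm:fermat}
There is a constant $C_0>0$ with the following property. For all sufficiently large $a$ and all $q\leq a\exp(-C_0\sqrt{\log a\log\log a}\,)$, some product $F$ of $a$ linear forms in $z_1,\dots,z_q$ satisfies
\[
\|F-(z_1^a+\cdots+z_q^a)\|\leq\exp(-\log^3a)\,\sqrt{a!}.
\]
\end{theorem}

\subsection*{Related work}
As in \cite{ELSW,GL}, the proof of Theorem \ref{thm:barrier} treats several ranges of $(s,\tau)$ separately. In \cite{GL}, $\IMM^m_n$ is specialized to a power sum, or to a power of a quadric (times a linear form in odd degree). We use instead a product of complete intersections inside its Jacobian ideal. These come from the variety of tuples of matrices with zero product, whose codimension was computed by Pepin Lehalleur and Rim\'anyi \cite{LR}. We include the short proof of the bound that we need. On the side of the permanent, we use that $\calJ_s(\perm_m)$ vanishes on a linear space of codimension $m(s+1)$. Xie \cite{Xie} recently proved that this is its exact codimension for $1\leq s<m$.

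Lower bounds for shifted partials are usually obtained by counting leading monomials, as in \cite{GKKS}. For Theorem \ref{thm:separation} we count monomials whose coefficients dominate in absolute value. The proof of Theorem \ref{thm:fermat} combines Behrend's construction \cite{Beh} with a variant of an argument of Cherapanamjeri and Nelson \cite{CN} on randomized Hadamard transforms. Li and Liu \cite{LL} use Behrend's construction in a similar spirit to control perfect matchings in hypergraphs.

Our subject is the reach of one method. By other methods, a cubic lower bound on the border determinantal complexity of the permanent is obtained in \cite{OAI}.

\section{Two auxiliary results}

For a homogeneous ideal $I\subseteq S$ and $0<t<1$, put
\[
h_I(D)=\dim(S/I)_D,\qquad \theta_I(D)=\frac{h_I(D)}{\dim S_D},\qquad K_I(t)=(1-t)^M\sum_{D\geq0}h_I(D)t^D.
\]
Write $I\preceq I'$ if $\dim I_D\leq\dim I'_D$ for all $D$. This implies $K_I(t)\geq K_{I'}(t)$. If $\varphi$ is a linear substitution of the variables, then $\varphi(I)S\preceq I$ by semi-continuity of rank. By the chain rule, $\calJ_s(\varphi(p))\preceq\calJ_s(p)$.

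The proportion of monomials of degree $D$ that are divisible by a given monomial of degree $k\leq D$ is
\begin{equation}\label{eq:pi}
\pi_k(D,M)=\frac{\dim S^{D-k}\bbC^M}{\dim S^D\bbC^M}=\prod_{i=0}^{k-1}\frac{D-i}{D+M-1-i}.
\end{equation}
Set $\pi_k(D,M)=0$ for $k>D$. The factors in \eqref{eq:pi} are nonincreasing in $i$, and $\pi_k(D,M)$ is nondecreasing in $D$.

\begin{lemma}\label{lem:hilbert}
Let $I$ be generated by $G$ forms.
\begin{enumerate}[\upshape(i)]
\item If they have degree at least $k$, then $K_I(t)\geq(1-t^k)^G$.
\item If they have degree $k$ and involve only $x_1,\dots,x_N$, where $N<M$, then $\theta_I(D)\geq(1-\pi_k(D,M-N))^G$.
\item If they are $x_1^k,\dots,x_G^k$, then $\theta_I(D)\leq(1-\pi_k(D,M))^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the generators one at a time. If $I'$ is the current ideal and $f$ is the next generator, then
\[
h_{I'+(f)}(D)\geq h_{I'}(D)-h_{I'}(D-\deg f),
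\]
with equality if $f$ is a nonzerodivisor modulo $I'$. This gives (i).

In (ii), $S/I'=B\otimes\bbC[x_{N+1},\dots,x_M]$ for a graded ring $B$. It suffices to note that
\[
h_{I'}(D-k)=\sum_{j\leq D}\pi_k(D-j,M-N)\dim B_j\dim S^{D-j}\bbC^{M-N}\leq\pi_k(D,M-N)\,h_{I'}(D).
\]

For (iii) we need $h_{I'}(D-k)\geq\pi_k(D,M)h_{I'}(D)$, which holds if $\theta_{I'}$ is nonincreasing. Choose a monomial $x^\alpha$ of degree $D$ uniformly at random and multiply it by $x_i$ with probability $(\alpha_i+1)/(D+M)$. The result is a uniform monomial of degree $D+1$, and it lies in $I'$ whenever $x^\alpha$ does. Since $I'$ is a monomial ideal, $\theta_{I'}(D+1)\leq\theta_{I'}(D)$.
\end{proof}

Let $|f|_1$ be the sum of the absolute values of the coefficients of $f$.

\begin{lemma}\label{lem:dominant}
Let $I_0$ be generated by a set of monomials, and let $I$ be a homogeneous ideal. Suppose that for each of these monomials $\mu$ there is a form $f_\mu\in I$ of the same degree with $|f_\mu-\mu|_1<1$. Then $I_0\preceq I$.
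\end{lemma}

\begin{proof}
For each monomial $\nu\in(I_0)_D$, choose a generator $\mu$ dividing $\nu$ and consider $(\nu/\mu)f_\mu\in I_D$. The coefficients of these forms on the monomials of $(I_0)_D$ make up a strictly diagonally dominant square matrix. Hence the forms are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{thm:barrier}}

\begin{proposition}\label{prop:imm}
Let $s\geq1$, let $m-s=L_1+\cdots+L_s$ with all $L_b\geq1$, and let $c=\binom{n+1}{2}$. Then, for distinct variables $y_{b,j}$,
\[
\prod_{b=1}^s\bigl(y_{b,1}^{L_b},\dots,y_{b,c}^{L_b}\bigr)\preceq\calJ_s(\IMM^m_n).
\]
\end{proposition}

\begin{proof}
Write $\IMM^m_n=\trace(Z_1Q_1\cdots Z_sQ_s)$, where $Z_b$ is one of the matrices $X_i$ and $Q_b$ is the product of the next $L_b$ matrices. By differentiating with respect to one entry of each $Z_b$, we obtain every product of one entry of each $Q_b$. Thus $\calJ_s(\IMM^m_n)\supseteq I_1\cdots I_s$, where $I_b$ is generated by the entries of $Q_b$.

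We claim that $I_b$ has codimension at least $c$. Stratify the variety $\{Y_L\cdots Y_1=0\}$ by the ranks $r_l$ of $Y_l\cdots Y_1$, so that $n=r_0\geq\cdots\geq r_L=0$. Given $Y_1,\dots,Y_{l-1}$, the matrix $Y_l$ must have rank $r_l$ on a given subspace of dimension $r_{l-1}$. This condition has codimension
\[
(r_{l-1}-r_l)(n-r_l)\geq\sum_{r_l\leq j<r_{l-1}}(n-j).
\]
Summing over $l$ proves the claim.

Hence $c$ general linear combinations of the entries of $Q_b$ form a regular sequence. The ideal they generate has the same Hilbert function as $(y_{b,1}^{L_b},\dots,y_{b,c}^{L_b})$, where the $y_{b,j}$ are chosen among the variables of $Q_b$. A product of ideals in disjoint sets of variables is their tensor product, so its Hilbert function is determined by those of the factors.
\end{proof}

Now let $n\geq100m^{3/2}$, so that $M=mn^2\geq10^4m^4$ and $c\geq5000m^3$. Put $r=m-s$ and $D=r+\tau$. For $s=0$ and for $s\geq m$, the two dimensions in Theorem \ref{thm:barrier} are equal. Otherwise $P:=\calJ_s(\perm_m)$ is generated by the $G=\binom ms^2$ subpermanents of size $r$. There are four cases.

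{\bf Case 1}: $m/2\leq s<m$. Differentiate $\IMM^m_n$ with respect to one entry of each matrix other than $X_2,X_4,\dots,X_{2r}$. No two of these $r$ matrices are cyclically adjacent, so we obtain every product of one entry of each. After setting them equal to one another, we obtain all monomials of degree $r$ in $n^2\geq m^2$ variables. Up to a change of coordinates, these generate an ideal containing $P$.

From now on $1\leq s<m/2$. Let $\ell=\lfloor r/s\rfloor\geq1$ and $L=\lceil r/s\rceil$, and let $I$ be the monomial ideal of Proposition \ref{prop:imm} with all $L_b\in\{\ell,L\}$. It suffices to prove $\dim I_D\geq\dim P_D$. Abbreviate $\pi_k=\pi_k(D,M)$. Since $s!\geq2(s/e)^s$, we have $2G\leq(em/s)^{2s}$.

{\bf Case 2}: $\pi_\ell\leq s/(16m^2)$. Let $w=\lceil(em/s)^2\rceil$, so that $w\leq8m^2/s^2\leq c$. Consider the monomials $\mu$ of degree $\tau$ that are divisible by no $y_{b,j}^{L_b}$ with $j\leq w$. Their proportion is at least $1-sw\pi_\ell\geq1/2$. The monomials $\mu\prod_by_{b,j_b}^{L_b}$ with $j_1,\dots,j_s\leq w$ are distinct elements of $I_D$. Therefore
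\[
\dim I_D\geq\tfrac12w^s\dim S_\tau\geq G\dim S_\tau\geq\dim P_D.
\]

In the last two cases we prove $\theta_I(D)\leq\theta_P(D)$. A monomial outside $I$ lies outside one of the $s$ factors of $I$. So Lemma \ref{lem:hilbert}(iii) gives
\begin{equation}\label{eq:thetaI}
\theta_I(D)\leq s(1-\pi_L)^c\leq s\exp(-5000m^3\pi_L).
\end{equation}
By \eqref{eq:pi}, $\pi_L\geq\pi_r^{L/r}\geq\pi_r^{1/s}\pi_r^{1/r}$. Also $G^{1/r}\leq4^{m/r}\leq16$. Hence
\begin{equation}\label{eq:piL}
\pi_L\geq\frac{s^2(G\pi_r)^{1/s}}{16e^2m^2}\qquad\text{whenever }G\pi_r\geq1.
\end{equation}

{\bf Case 3}: $\pi_\ell>s/(16m^2)$ and $G\pi_r\leq m$. Here $\pi_r\leq1/m\leq1/3$, and
\[
\pi_r(D,M-m^2)\leq(1-m^2/M)^{-m}\pi_r\leq1.01\,\pi_r.
\]
Lemma \ref{lem:hilbert}(ii) gives $\theta_P(D)\geq\exp(-2G\pi_r)$. By \eqref{eq:thetaI}, it is enough to show
\[
5000m^3\pi_L\geq2G\pi_r+\log s.
\]
If $G\pi_r\geq1$, the left side is at least $40m$ by \eqref{eq:piL}, and the right side is at most $3m$.

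If $G\pi_r<1$, the right side is at most $m$, so it suffices to show $\pi_L\geq1/(5000m^2)$. This is clear if $L=\ell$. If $L=\ell+1$, then $s\geq2$ and $D\geq2\ell$, so
\[
\frac{\pi_L}{\pi_\ell}=\frac{D-\ell}{D+M-1-\ell}\geq\frac{\pi_1}{2}\geq\frac{\pi_\ell^{1/\ell}}{2}.
\]
Since $m<s(\ell+2)$, we have $\pi_\ell>1/(16s(\ell+2)^2)\geq(144s)^{-\ell}$. Thus $\pi_L\geq\pi_\ell/(288s)\geq1/(4608m^2)$.

{\bf Case 4}: $G\pi_r>m$. Every $r\times r$ submatrix meets the first $s+1$ rows. So $P$ is contained in an ideal generated by $m(s+1)\leq M/2$ variables. With $\nu=1+2D/M$, this gives
\[
\theta_P(D)\geq\prod_{i=1}^{m(s+1)}\frac{M-i}{D+M-i}\geq\nu^{-2ms}.
\]
Suppose $\nu\leq m^4$, so that $\theta_P(D)\geq\exp(-8ms\log m)$. Since $m^{1/s}\geq(e\log m)/s$, inequality \eqref{eq:piL} gives $5000m^3\pi_L\geq100ms\log m$, and we conclude by \eqref{eq:thetaI}. Suppose instead $\nu>m^4$. Then
\[
1-\pi_L\leq\sum_{i=0}^{L-1}\frac{M-1}{D+M-1-i}\leq\frac{mM}{D+M/2}=\frac{2m}{\nu}\leq\nu^{-1/2}.
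\]
Now \eqref{eq:thetaI} gives $\theta_I(D)\leq s\nu^{-c/2}\leq\nu^{-2ms}$. This proves Theorem \ref{thm:barrier}. \qed

\section{Products of linear forms close to a power sum}

In this section we prove Theorem \ref{thm:fermat}. Throughout, $a$ is large and
\[
J=\lceil2\log^3a\rceil,\qquad T=\lceil\log^8a\rceil,\qquad q=\bigl\lfloor a\exp\bigl(-C_0\sqrt{\log a\log\log a}\,\bigr)\bigr\rfloor.
\]
Smaller values of $q$ follow by setting variables equal to zero. We write $|z|$ for the Euclidean norm of a vector.

A standard complex Gaussian vector $w$ has density proportional to $e^{-|w|^2}$, and $\|f\|^2=\bbE|f(w)|^2$ for every form $f$. We use two standard concentration inequalities, see \cite{Led}.
\begin{itemize}
\item If $w$ lies in a closed set with probability at least $1/2$, then its distance from that set exceeds $x$ with probability at most $e^{-x^2}$.
\item A complex-valued function of independent uniform points of the unit circle, which is $\lambda$-Lipschitz for the Euclidean distance, differs from its mean by more than $x$ with probability at most $4\exp(-c_0x^2/\lambda^2)$. Here $c_0>0$ is an absolute constant.
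\end{itemize}
The second follows from the corresponding inequality for Gaussians, because the uniform measure on the circle is a Lipschitz image of the Gaussian measure on the line.

\begin{lemma}[Behrend \cite{Beh}]\label{lem:behrend}
Let $H=\lfloor a/T\rfloor/J$. If $C_0$ is a large enough constant, there is a set $\Lambda$ of $q$ integers in $[0,H)$ in which $\kappa_1+\cdots+\kappa_j=j\kappa$ with $1\leq j\leq J$ forces $\kappa_1=\cdots=\kappa_j=\kappa$.
\end{lemma}

\begin{proof}
Let $h=\lceil\sqrt{\log a/\log\log a}\,\rceil$ and $B=\lfloor H^{1/h}/J\rfloor$. Consider the integers in $[0,(JB)^h)$ whose digits in base $JB$ are all less than $B$. At least
\[
\frac{B^h}{hB^2}\geq\frac{H}{(2J)^h\,hH^{2/h}}=a\exp\bigl(-O(\sqrt{\log a\log\log a}\,)\bigr)
\]
of them have digit vectors on a common sphere. Adding at most $J$ of them produces no carries. Finally, a point of a sphere is not a nontrivial average of points of that sphere.
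\end{proof}

Index the variables by $\Lambda$. Write $a=N_1+\cdots+N_T$ with $N_l\in\{\lfloor a/T\rfloor,\lceil a/T\rceil\}$. Given complex numbers $\zeta_{l\kappa}$ of modulus one, let $u_1,\dots,u_a$ be the linear forms
\[
\sum_{\kappa\in\Lambda}\zeta_{l\kappa}\,\omega^\kappa z_\kappa\qquad(1\leq l\leq T,\ \ \omega^{N_l}=1),
\]
and let $F=u_1\cdots u_a$. Write $u_{i\kappa}$ for the coefficient of $z_\kappa$ in $u_i$. Summing over $\omega$ for each $l$ gives
\begin{gather}
\sum_{i=1}^a|u_i(z)|^2=a|z|^2,\label{eq:parseval}\\
\sum_{i=1}^a\bigl(u_i(w)/u_{i\kappa}\bigr)^j=0\qquad\text{if $w_\kappa=0$ and $1\leq j\leq J$}.\label{eq:moments}
\end{gather}
Indeed, the exponents $\kappa_1+\cdots+\kappa_j-j\kappa$ of $\omega$ in \eqref{eq:moments} are nonzero and less than $N_l$ in absolute value.

Identity \eqref{eq:moments} will remove from $F$ the monomials that are close to a pure power. To control the other monomials, we choose the $\zeta_{l\kappa}$ at random. Let $\zeta_\kappa$, for $\kappa\in\Lambda$, be independent uniform points of the unit circle, and put
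\[
\widehat\psi(z)=\frac1a\sum_{i=1}^a\exp\bigl(\sqrt{-1}\re u_i(z)\bigr),\qquad
\psi(z)=\bbE\exp\Bigl(\sqrt{-1}\re\sum_\kappa\zeta_\kappa z_\kappa\Bigr).
\]
The next lemma is an analogue, for random phases, of the uniform approximation theorem of \cite{CN}.

\begin{lemma}\label{lem:phases}
The $\zeta_{l\kappa}$ can be chosen so that $\prod_iu_{i\kappa}=1$ for every $\kappa$, and $|\widehat\psi(z)-\psi(z)|\leq2/\log a$ whenever $|z|\leq\log a$.
\end{lemma}

\begin{proof}
Let $R=\log a$, and choose the $\zeta_{l\kappa}$ independently and uniformly. A \emph{$k$-pair} is a pair of vectors $(z,z')$ with coordinates in $a^{-1}\bbZ[\sqrt{-1}]$ and with disjoint supports of size at most $k$, such that all $|z_\kappa|\leq R$ and all $|z'_\kappa|\leq R/\sqrt k$. There are at most $a^{7k}$ such pairs.

Fix a $k$-pair and condition on the $\zeta_{l\kappa}$ with $z_\kappa\neq0$. Then $\widehat\psi(z+z')$ has mean $\widehat\psi(z)\psi(z')$. If the remaining phases change from $\zeta$ to $\zeta'$, then by Cauchy--Schwarz and Parseval it changes by at most
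\[
\Bigl(\sum_l\frac{N_l}{a}\sum_\kappa|\zeta_{l\kappa}-\zeta'_{l\kappa}|^2|z'_\kappa|^2\Bigr)^{1/2}\leq R\sqrt{\frac{2}{kT}}\;|\zeta-\zeta'|.
\]
Therefore the inequality
\begin{equation}\label{eq:pair}
|\widehat\psi(z+z')-\widehat\psi(z)\psi(z')|\leq R^{-2}
\end{equation}
fails with probability at most $4\exp(-c_0kR^2/2)$. Since $\sum_{k\geq1}4a^{7k}\exp(-c_0kR^2/2)<1$, we can fix phases for which \eqref{eq:pair} holds for all $k$ and all $k$-pairs.

Let $|z|\leq R$. Round the real and imaginary parts of its coordinates towards zero, to multiples of $1/a$. Both $\widehat\psi$ and $\psi$ are $1$-Lipschitz, so each changes by at most $\sqrt{2q}/a$. Order the rounded coordinates by decreasing modulus. The $k$-th has modulus at most $R/\sqrt k$. So for $k=1,2,4,\dots$, the coordinates in positions $[1,k)$ and those in positions $[k,2k)$ form a $k$-pair. The function $\psi$ is multiplicative on vectors with disjoint supports, and $|\psi|\leq1$. Applying \eqref{eq:pair} once for each such $k\leq q$, we get
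\[
|\widehat\psi(z)-\psi(z)|\leq(1+\log_2q)R^{-2}+2\sqrt{2q}/a\leq2/R.
\]
Finally, rescale each variable by a number of modulus one to obtain $\prod_iu_{i\kappa}=1$. This leaves $\psi$ unchanged, so the estimate persists.
\end{proof}

Fix such a choice for every large $a$.

\begin{lemma}\label{lem:spread}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item For every $\eta>0$ there is $\delta\in(0,1)$ such that, for large $a$ and all $|h|\leq\delta$,
\[
\sum_i\min\{|u_i(h)|^2,|u_i(h)|^3\}\leq\eta a|h|^2.
\]
\item For every $\delta_0>0$ there is $\delta_1\in(0,1)$ such that, for large $a$, we have $|F(z)|\leq(1-\delta_1)^a$ whenever $|z|=1$ and $\max_\kappa|z_\kappa|^2\leq1-\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence $a\to\infty$ and unit vectors $z=z^{(a)}$. Let $\xi_a=u_i(z)$ with $i$ uniformly random, and let $\xi'_a=\sum\zeta_\kappa z_\kappa$. Then
\[
\bbE|\xi'_a|^2=1,\qquad\bbE|\xi'_a|^4=2-\sum_\kappa|z_\kappa|^4,\qquad\bbE|\xi'_a|^6\leq6.
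\]
Along a subsequence, $\xi'_a$ converges in distribution to some $\xi$, and its second and fourth absolute moments converge to those of $\xi$. Lemma \ref{lem:phases}, applied to complex multiples of $z$, shows that the characteristic functions of $\xi_a$ and $\xi'_a$ have the same pointwise limit. So $\xi_a$ also converges to $\xi$ in distribution. By \eqref{eq:parseval}, $\bbE|\xi_a|^2=1=\bbE|\xi|^2$. Hence the variables $|\xi_a|^2$ are uniformly integrable along the subsequence.

If (i) fails, we can choose the sequence and numbers $\rho_a\to0$ with $\bbE\bigl(|\xi_a|^2\min\{1,\rho_a|\xi_a|\}\bigr)>\eta$. This contradicts uniform integrability.

If (ii) fails, we can choose the sequence with $\max|z_\kappa|^2\leq1-\delta_0$ and $\bbE|\xi_a|\to1$, because $|F(z)|^{1/a}\leq\bbE|\xi_a|\leq1$. Then $\bbE|\xi|=\bbE|\xi|^2=1$, so $|\xi|=1$ almost surely. This contradicts $\bbE|\xi|^4\geq1+\delta_0$.
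\end{proof}

We now study $F$ near a coordinate axis. Fix $\kappa\in\Lambda$. On the hyperplane $\{w_\kappa=0\}$, put $v_i(w)=u_i(w)/u_{i\kappa}$ and
\[
P(w)=\prod_{i=1}^a(1+v_i(w))=\sum_{j=0}^aP_j(w),
\]
where $P_j$ is homogeneous of degree $j$. Then $F=\sum_jz_\kappa^{a-j}P_j$ and $P_0=1$. By \eqref{eq:moments} and Newton's identities, $P_1=\cdots=P_J=0$.

\begin{lemma}\label{lem:local}
Let $\eta,\delta$ be as in Lemma \ref{lem:spread}(i). If $g_\kappa=h_\kappa=0$, $\max_i|v_i(g)|\leq1/4$ and $|h|\leq\delta$, then
\[
|P(g+h)|\leq\exp(1+5\eta a|h|^2).
\]
\end{lemma}

\begin{proof}
For every $x\in\bbC$,
\[
\log|1+x|\leq\re(x-x^2/2)+2\min\{|x|^2,|x|^3\}.
\]
For $|x|\leq1/2$ this follows from the Taylor series. For $|x|\geq1/2$ it follows from $\log|1+x|\leq\re x+|x|^2/2$. Apply it to $x_i=v_i(h)/(1+v_i(g))$, which satisfies $|x_i|\leq\frac43|u_i(h)|$. Since $2(4/3)^3<5$, Lemma \ref{lem:spread}(i) gives
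\[
\log|P(g+h)|\leq\re\sum_i\bigl(\log(1+v_i(g))+x_i-x_i^2/2\bigr)+5\eta a|h|^2.
\]
The sum expands as
\[
\sum_{l=0}^2\sum_{k\geq0}c_{kl}\sum_iv_i(g)^kv_i(h)^l,\qquad\text{with }c_{00}=0\text{ and }|c_{kl}|\leq2^k.
\]
By polarization of \eqref{eq:moments}, the inner sum vanishes for $1\leq k+l\leq J$. By \eqref{eq:parseval}, its modulus is always at most $4^{-k}a$. So the total has modulus at most $3a\sum_{k\geq J-1}2^{-k}\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
Let $\varepsilon=e^{-6}/4$ and $\eta=\varepsilon/5$. Take $\delta$ from Lemma \ref{lem:spread}(i), put $\delta_0=\varepsilon\delta^2$, and take $\delta_1$ from Lemma \ref{lem:spread}(ii). All of these are absolute constants. Every pure power has coefficient $1$ in $F$. We must therefore show that the sum of $\frac{\alpha!}{a!}|F_\alpha|^2$ over the other monomials is at most $\exp(-2\log^3a)$.

First suppose $\max_\kappa\alpha_\kappa\leq(1-\delta_0)a$. Cauchy's estimate on the torus $|z_\kappa|^2=\alpha_\kappa/a$ gives
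\[
|F_\alpha|^2\prod_\kappa(\alpha_\kappa/a)^{\alpha_\kappa}\leq(1-\delta_1)^{2a}.
\]
By Stirling's formula, $\alpha!/a!\leq(a+1)^q\prod_\kappa(\alpha_\kappa/a)^{\alpha_\kappa}$. These monomials together contribute at most $(a+1)^{2q}(1-\delta_1)^{2a}$. This is $e^{-\Omega(a)}$, because $q\log a=o(a)$.

Next fix $\kappa$ and $j$ with $J<j\leq\delta_0a$. The monomials with $\alpha_\kappa=a-j$ contribute
\begin{equation}\label{eq:layer}
\frac{(a-j)!}{a!}\|P_j\|^2\leq(2/a)^j\,\bbE|P_j(w)|^2,
\end{equation}
where $w$ is a standard complex Gaussian vector in $\{w_\kappa=0\}$. Let $\calG$ be the set of vectors $g$ in this hyperplane with $\max_i|v_i(g)|^2\leq q\log(2a)$. Each $v_i(w)$ is a complex Gaussian of variance $q-1$, so $w\in\calG$ with probability at least $1/2$. The distance $\Delta$ from $w$ to $\calG$ therefore satisfies $\Pr(\Delta>x)\leq e^{-x^2}$, and hence $\bbE e^{\Delta^2/2}\leq2$.

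Given $w$, write $w=g+h$ with $g\in\calG$ and $|h|=\Delta$, and define $\rho>0$ by
\[
\rho^{-2}=\varepsilon a(1+\Delta^2/j).
\]
Then $\rho^2q\log(2a)\leq1/16$ for large $a$, and $\rho^2\Delta^2\leq j/(\varepsilon a)\leq\delta^2$. So Lemma \ref{lem:local} applies to $\sigma g$ and $\sigma h$ whenever $|\sigma|=\rho$. It gives $|P(\sigma w)|\leq e^{1+j}\leq e^{2j}$. By Cauchy's estimate in $\sigma$,
\[
|P_j(w)|^2\leq e^{4j}\rho^{-2j}\leq(2e^4\varepsilon a)^j\Bigl(1+\frac{\Delta^2}{2j}\Bigr)^j\leq(2e^4\varepsilon a)^je^{\Delta^2/2}.
\]
Thus \eqref{eq:layer} is at most $2(4e^4\varepsilon)^j=2e^{-2j}$. The values $1\leq j\leq J$ contribute nothing. Summing over $\kappa$ and $j$, the whole sum is at most $qe^{-2J}+e^{-\Omega(a)}\leq\exp(-2\log^3a)$.
\end{proof}

\section{Proof of Theorem \ref{thm:separation}}

We first compare $\calJ_s(\perm_m)$ with a monomial ideal whose generators are the paths in a de Bruijn graph. A percolation argument then shows that this ideal is larger than $\calJ_s(\IMM^m_n)$ in some degree.

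Let $m$ be large, and put
\[
s=\lceil\sqrt{\log m}\,\rceil,\qquad d=(2s-1)s+1,\qquad a=\lfloor m/d\rfloor.
\]
Write $m=a_1+\cdots+a_d$ with $a_b\in\{a,a+1\}$. Let $k$ be the largest integer such that Theorem \ref{thm:fermat} applies to $q=k^s$ variables in both degrees $a$ and $a+1$. Then $dq\leq m$, and
\begin{equation}\label{eq:sizes}
\log k=(1+o(1))\sqrt{\log m},\qquad q=m\exp\bigl(-O(\sqrt{\log m\log\log m}\,)\bigr).
\end{equation}

Let $W=\{1,\dots,k\}^s$. The \emph{prefix} and the \emph{suffix} of a word in $W$ consist of its first and its last $s-1$ letters. Write $\kappa\to\kappa'$ if the suffix of $\kappa$ is the prefix of $\kappa'$. A \emph{path} is a sequence $\boldsymbol\kappa=(\kappa_1\to\cdots\to\kappa_d)$. Call the $2s$ positions $1,1+s,1+2s,\dots,d$ \emph{marked}. A path is determined by its words at the marked positions.

Let $\gamma_b=1$ at the first $s$ marked positions and $\gamma_b=0$ elsewhere. Let $\rho_b=1$ at the last $s$ marked positions and $\rho_b=0$ elsewhere. In variables $y_{b,\kappa}$, with $1\leq b\leq d$ and $\kappa\in W$, let $I_0$ be the ideal generated by the monomials
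\[
\mu_{\boldsymbol\kappa}=\prod_{b=1}^dy_{b,\kappa_b}^{a_b-\rho_b},\qquad\boldsymbol\kappa\text{ a path}.
\]

\begin{proposition}\label{prop:paths}
For large $m$, we have $I_0\preceq\calJ_s(\perm_m)$.
\end{proposition}

\begin{proof}
Take $d$ blocks of variables $z_{b,\kappa}$. Let $\Phi_b=\sum_{\kappa\in W}z_{b,\kappa}^{a_b}$, and let $F_b$ be the approximation of $\Phi_b$ given by Theorem \ref{thm:fermat}. Put $\Phi=\prod_b\Phi_b$ and $F=\prod_bF_b$. Then $F$ is a product $u_1\cdots u_m$ of linear forms.

We use the bilinear pairing $\langle f,g\rangle=\sum\alpha!f_\alpha g_\alpha$. A $dq\times dq$ matrix $Y$ acts on forms by the substitution $z_j\mapsto\sum_iY_{ij}z_i$. For a matrix $Y$ of indeterminates,
\[
p(Y):=\langle F,YF\rangle=\perm\bigl(\langle u_i,Yu_j\rangle\bigr)_{i,j=1}^m,
\]
so $p$ is a specialization of $\perm_m$. Moreover,
\[
\frac{\partial}{\partial Y_{ij}}\langle f,Yg\rangle=\Bigl\langle f,\,z_i\,Y\frac{\partial g}{\partial z_j}\Bigr\rangle=\Bigl\langle\frac{\partial f}{\partial z_i},\,Y\frac{\partial g}{\partial z_j}\Bigr\rangle.
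\]
Hence $\calJ_s(p)$ contains $\langle\partial'F,Y\partial''F\rangle$ for any two monomial differential operators $\partial',\partial''$ of order $s$.

Now substitute $Y=\diag(y)A$, where $A$ fixes the variables of the first block and
\[
Az_{b,\kappa}=z_{b,\kappa}+m^{-2}\sum_{\kappa'\to\kappa}z_{b-1,\kappa'}\qquad(b\geq2).
\]
The substitution turns $\langle f,Yg\rangle$ into
\[
f*g:=\sum_\alpha\alpha!\,f_\alpha(Ag)_\alpha\,y^\alpha.
\]
So the forms $\partial'F*\partial''F$ generate an ideal $I\preceq\calJ_s(\perm_m)$. Every word has $k$ predecessors and $k$ successors, so $A$ has operator norm at most $1+k/m^2\leq1+1/m$. By Cauchy--Schwarz, forms $f,g$ of degree at most $m$ satisfy
\begin{equation}\label{eq:l1}
|f*g|_1\leq\|f\|\,\|Ag\|\leq e\,\|f\|\,\|g\|.
\end{equation}

Fix a path $\boldsymbol\kappa$ and take
\[
\partial'=\prod_b\Bigl(\frac{\partial}{\partial z_{b,\kappa_b}}\Bigr)^{\rho_b},\qquad
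\partial''=\prod_b\Bigl(\frac{\partial}{\partial z_{b,\kappa_b}}\Bigr)^{\gamma_b}.
\]
With $N=\prod_ba_b!$, we claim that
\begin{equation}\label{eq:main}
\partial'\Phi*\partial''\Phi=c\,\mu_{\boldsymbol\kappa}\qquad\text{for some }c\geq Nm^{-2sd}.
\end{equation}
The monomials of $\partial'\Phi$ are the $\prod_bz_{b,\lambda_b}^{a_b-\rho_b}$ with $\lambda_b=\kappa_b$ whenever $\rho_b=1$. Those of $\partial''\Phi$ are the $\prod_bz_{b,\lambda'_b}^{a_b-\gamma_b}$ with $\lambda'_b=\kappa_b$ whenever $\gamma_b=1$. Suppose that a monomial of the first kind occurs when $A$ is applied to one of the second kind. In the expansion, each factor either stays or moves to the preceding block. Comparing degrees in the first $b$ blocks, the number of factors that move from block $b+1$ to block $b$ is
\[
\sum_{i\leq b}(\gamma_i-\rho_i)\in\{1,\dots,s\}\qquad(1\leq b<d).
\]
Since $a-1>s$, some factor stays in every block, so $\lambda_b=\lambda'_b$ for all $b$. Some factor moves from block $b+1$ to block $b$, so $\lambda_b\to\lambda_{b+1}$. Thus $(\lambda_b)$ is a path that agrees with $\boldsymbol\kappa$ at the marked positions, and it equals $\boldsymbol\kappa$.

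For the exponent $\alpha$ of $\mu_{\boldsymbol\kappa}$, we have $\alpha!(\partial'\Phi)_\alpha=N$. The moves just described do produce $z^\alpha$, fewer than $sd$ factors move, and all coefficients are nonnegative. Hence $(A\partial''\Phi)_\alpha\geq m^{-2sd}$. This proves \eqref{eq:main}.

It remains to replace $\Phi$ by $F$. The norm is multiplicative on forms in disjoint sets of variables, and $\|\Phi_b\|,\|F_b\|\leq m\sqrt{a_b!}$. Changing one block at a time gives
\[
\|\Phi\|,\|F\|\leq m^d\sqrt N,\qquad\|F-\Phi\|\leq\exp(-\log^3a)\,m^d\sqrt N.
\]
A partial derivative multiplies the norm of a form of degree at most $m$ by at most $\sqrt m$. By \eqref{eq:l1} and \eqref{eq:main},
\[
\bigl|c^{-1}\,\partial'F*\partial''F-\mu_{\boldsymbol\kappa}\bigr|_1\leq2e\,m^{2sd+2d+s}\exp(-\log^3a).
\]
This is less than $1$ for large $m$, because $sd\log m=O(\log^{5/2}m)$ and $\log a\sim\log m$. Lemma \ref{lem:dominant} gives $I_0\preceq I$.
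\end{proof}

Define $t>0$ by $t^a=2\log(4d)/k$. For large $m$, we have $t^a\leq1/2\leq t<1$.

\begin{proposition}\label{prop:percolation}
We have $K_{I_0}(t)\leq d\exp\bigl(-q/(8kd^2)\bigr)$.
\end{proposition}

\begin{proof}
Choose a random monomial with independent exponents, each equal to $j$ with probability $(1-t)t^j$. Then $K_{I_0}(t)$ is the probability that it lies outside $I_0$. Call $(b,\kappa)$ \emph{open} if the exponent of $y_{b,\kappa}$ is at least $a+1$. These events are independent, and each has probability $t^{a+1}\geq\log(4d)/k$. The monomial lies in $I_0$ if all pairs $(b,\kappa_b)$ along some path are open.

Let $R_0=\{1,\dots,k\}^{s-1}$. For $b\geq1$, let $R_b$ be the set of suffixes of the words $\kappa$ such that $(b,\kappa)$ is open and the prefix of $\kappa$ lies in $R_{b-1}$. If $R_d$ is nonempty, there is an open path. Put $\beta_b=1-|R_b|/|R_0|$.

Condition on the first $b-1$ blocks. For $v\in R_0$, let $x_v$ be the proportion of the $k$ words with suffix $v$ whose prefix is not in $R_{b-1}$. The average of the $x_v$ is $\beta_{b-1}$. The $q/k$ events $v\notin R_b$ are independent, with probabilities
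\[
(1-t^{a+1})^{k(1-x_v)}\leq\Bigl(\frac1{4d}\Bigr)^{1-x_v}\leq x_v+\frac1{4d},
\]
where the last step uses convexity in $x_v$. By Hoeffding's inequality,
\[
\Pr\Bigl(\beta_b>\beta_{b-1}+\frac1{2d}\Bigr)\leq\exp\Bigl(-\frac{q}{8kd^2}\Bigr).
\]
If none of these $d$ events occurs, then $\beta_d\leq1/2$ and $R_d$ is nonempty.
\end{proof}

\begin{proposition}\label{prop:immsmall}
For every $n$, we have $K_{\calJ_s(\IMM^m_n)}(t)\geq\exp\bigl(-2dk(2\log(4d))^{2s}\,n^2/q^2\bigr)$.
\end{proposition}

\begin{proof}
Cut the cyclic sequence $X_1,\dots,X_m$ into $d$ segments of lengths $a_1,\dots,a_d$. A monomial differential operator $\partial$ of order $s$ involves at most $s$ segments. The other segments number at least $d-s>(2s-2)s$ and form at most $s$ cyclic runs. So $\partial$ avoids some $2s-1$ cyclically consecutive segments. Let $Q$ be the product of the matrices in these segments. Then $\IMM^m_n=\trace(QQ')$, where $Q'$ is the product of the remaining matrices, and $\partial\,\IMM^m_n=\trace(Q\,\partial Q')$.

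There are $d$ choices for $Q$. Hence $\calJ_s(\IMM^m_n)$ is contained in an ideal generated by $dn^2$ forms of degree at least $(2s-1)a$. By Lemma \ref{lem:hilbert}(i),
\[
K_{\calJ_s(\IMM^m_n)}(t)\geq\bigl(1-t^{(2s-1)a}\bigr)^{dn^2}\geq\exp\bigl(-2dn^2t^{(2s-1)a}\bigr).
\]
Finally, $t^{(2s-1)a}=(2\log(4d))^{2s-1}k/q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
By Propositions \ref{prop:paths} and \ref{prop:percolation}, for large $m$,
\[
K_{\calJ_s(\perm_m)}(t)\leq K_{I_0}(t)<\exp\Bigl(-\frac{q}{16kd^2}\Bigr).
\]
Proposition \ref{prop:immsmall} then gives $K_{\calJ_s(\perm_m)}(t)<K_{\calJ_s(\IMM^m_n)}(t)$ whenever
\[
n^2\leq\frac{q^3}{32\,k^2d^3(2\log(4d))^{2s}}.
\]
By \eqref{eq:sizes}, the right side is $m^3\exp(-O(\sqrt{\log m\log\log m}\,))$. For such $n$, comparing the two series gives a degree $D$ with $\dim\calJ_s(\perm_m)_D>\dim\calJ_s(\IMM^m_n)_D$. Necessarily $D\geq m-s$, and we take $\tau=D-m+s$.
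\end{proof}

\begin{remark}
Theorems \ref{thm:barrier} and \ref{thm:separation} determine the exponent, but they leave a gap of a factor $\exp(O(\sqrt{\log m\log\log m}\,))$. The largest loss comes from the density of the set in Lemma \ref{lem:behrend}.
\end{remark}

\begin{question}
Do shifted partials separate $\perm_m$ from $\IMM^m_n$ for $n$ up to $m^{3/2}/(\log m)^{O(1)}$?
\end{question}

\end{document}
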